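\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\U}{U_q(\mathfrak{sl}_2)}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\inv}{inv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of ferromagnetic ordering]
{A Short Proof of Ferromagnetic Ordering of Energy Levels\\
for Spin Chains with Cascade Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Nachtergaele, Ng and Starr: for a
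$\U$-invariant chain of arbitrary spins, with $q>0$, whose interactions are
non-positive combinations of cascade operators, the lowest energy at fixed total spin
is a non-increasing function of that spin. We use the cone generated from the spin
configurations by repeated insertion of singlets. The two-spin symmetrizers preserve
this cone, and therefore so do all cascade operators. In the order defined by the
cone, each vector of a given spin is dominated by a vector of any higher spin. These
two facts imply the theorem. We also recover the criterion for ordering in the dual
canonical basis, and the description of the two-site interactions that meet it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a spin chain is invariant under $\mathrm{SU}(2)$ or its deformation $\U$, its
energy levels can be labelled by total spin. Symmetry does not say which label carries
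the lower energy, but symmetry together with positivity sometimes does. The classical
example is the theorem of Lieb and Mattis on bipartite antiferromagnets \cite{LM}. Its
counterpart for ferromagnets is called Ferromagnetic Ordering of Energy Levels (FOEL),
and asserts that raising the total spin never raises the lowest available energy. For
the exclusion processes related to these chains, FOEL implies that the spectral gap
does not depend on the number of particles. In the symmetric case this consequence is
true on all graphs \cite{CLR}, whereas FOEL itself can fail on a ring \cite{SST}.

Building on work of Koma and Nachtergaele \cite{KN}, Nachtergaele, Spitzer and Starr
\cite{NSS} established FOEL for the open spin-$1/2$ XXZ chain. Nachtergaele and Starr
\cite{NS} then treated isotropic Heisenberg chains of arbitrary spins. Both papers
compare chains of increasing size, and both obtain strict inequalities. Ferydouni and
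Nachtergaele \cite{FN} have recently carried the result and the method of \cite{NSS}
over to other Temperley-Lieb chains. Our subject is the theorem of Nachtergaele, Ng
and Starr \cite{NNS}, which gives FOEL for all $q>0$, all spins, and a whole cone of
nearest neighbor interactions. Their proof computes the action of these interactions
on the dual canonical basis, using expansions of the Jones-Wenzl projectors from the
graphical calculus of Frenkel and Khovanov \cite{FK}. It then shows that the
Hamiltonian is irreducible on each highest weight space, and applies the lowering
operator to the Perron-Frobenius eigenvector.

The proof given here rests on two observations. First, a Jones-Wenzl projector is the
limit of the powers of an average of two-spin projectors. Positivity therefore needs to
be checked only for the two-spin projector, and no matrix element of a cascade operator
is computed. Second, the subspace of maximal spin contains a vector with strictly
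positive coefficients, whose multiples dominate all other vectors, and inserting
singlets transports this domination to every other value of the spin. This replaces
both the irreducibility argument and the Perron-Frobenius theorem. Beyond linear
algebra, we use only the Clebsch-Gordan rule.

Several ingredients are taken from earlier work. Our cone turns out to be the positive
cone of the dual canonical basis, although the proof does not need this fact. Its
invariance under two-spin projectors is a form of the sign property of the
Temperley-Lieb generators \cite{TL} that was used in \cite{NSS}. Higher spins are
split into spins $1/2$ as in \cite{FK,NS,NNS}, and positivity of the Jones-Wenzl
projectors was proved by other means in \cite{FK}. The idea of comparing different
spins inside a single positive cone is from \cite{NNS}. The limit of averaged
projections is a familiar variant of the alternating projections of von Neumann and
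Halperin \cite{Hal}, and bounding eigenvalues by domination is standard for matrices
that preserve a cone \cite{BP}.

Section \ref{sec:statement} describes the models and states the theorem. Section
\ref{sec:singlets} collects what we need about singlets and projectors, and Section
\ref{sec:cone} introduces the cone. The proof is completed in Section
\ref{sec:comparing}. The remainder of Section \ref{sec:sufficient}, on which the proof
does not depend, recovers the results of \cite{NNS} that are phrased in terms of the
dual canonical basis.

\section{Statement of the Result}\label{sec:statement}

\subsection{Total spin}
Fix $q>0$. All our operators have real matrices, so we work over $\R$; complexifying
changes no eigenvalue. Let $W_N=(\R^2)^{\otimes N}$, with $W_0=\R$. The
\emph{configurations} $\sigma\in\{\up,\dn\}^N$ form an orthonormal basis of $W_N$, and
$f(\sigma)$ denotes the coefficient of $\sigma$ in a vector $f$. The generators of
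$\U$ act on $W_1$, in the basis $\up,\dn$, by
\[
\mathsf E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\mathsf F=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\mathsf K=\begin{pmatrix}q&0\\0&q^{-1}\end{pmatrix},
\]
and on tensor products by
\[
\Delta\mathsf E=\mathsf E\otimes\id+\mathsf K\otimes\mathsf E,\qquad
\Delta\mathsf F=\mathsf F\otimes\mathsf K^{-1}+\id\otimes\mathsf F,\qquad
\Delta\mathsf K=\mathsf K\otimes\mathsf K .
\]
For $q=1$ this gives the usual action of $\mathfrak{sl}_2$. An \emph{intertwiner} is a
linear map commuting with the action. Let $V(n)$ be the irreducible representation of
spin $n/2$, which has dimension $n+1$. The Clebsch-Gordan rule
\cite[Chapters V and VII]{Kas} states that
\begin{equation}\label{eq:CG}
V(m)\otimes V(n)\cong V(m+n)\oplus V(m+n-2)\oplus\dots\oplus V(|m-n|).
\end{equation}
Hence $W_N=\bigoplus_s W_N(s)$, where $s=N/2,N/2-1,\dots$ and $W_N(s)$ is a sum of
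copies of $V(2s)$. There is just one copy when $s=N/2$. Intertwiners map vectors of
spin $s$ to vectors of spin $s$.

\subsection{Cascade operators}
We identify $V(n)$ with $W_n(n/2)$. The \emph{Jones-Wenzl projector} $p_n$ is the
projection of $W_n$ onto $V(n)$ along the subspaces of lower spin. It is an
intertwiner, and we will see in Lemma \ref{lem:top} that it is an orthogonal
projection. For $-m\le k\le n$, the \emph{cascade operator} on
$V(m)\otimes V(n)\subseteq W_{m+n}$ is
\begin{equation}\label{eq:cascade}
K_{m,n}(k)=(p_m\otimes p_n)(p_{m+k}\otimes p_{n-k})(p_m\otimes p_n).
\end{equation}
This is the operator defined in \cite{NNS}: under our identification, the maps called
$T_n$ and $T_n^*$ there become the projection $W_n\to V(n)$ and the inclusion. Note
that $K_{m,n}(0)$ is the identity.

Consider a chain with state space $\Hil=V(n_1)\otimes\dots\otimes V(n_L)$. If $H$ is a
symmetric intertwiner of $\Hil$ and the spin $s$ occurs in $\Hil$, let $E_0(H,s)$ be
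the smallest eigenvalue of $H$ on the subspace of spin $s$. Then FOEL is the statement
that $E_0(H,s)\ge E_0(H,s')$ for all spins $s\le s'$ occurring in $\Hil$.

\begin{thm}[Nachtergaele, Ng and Starr]\label{thm:main}
Let $q>0$, let $n_1,\dots,n_L$ be positive integers, and let
\begin{equation}\label{eq:H}
H=\sum_{i=1}^{L-1}\ \sum_{k=-n_i}^{n_{i+1}} J^{(i)}_k\,K_{n_i,n_{i+1}}(k),
\end{equation}
where the coefficients are real and $K_{n_i,n_{i+1}}(k)$ acts on the sites $i$ and
$i+1$. If $J^{(i)}_k\le0$ for all $i$ and all $k\ne0$, then $H$ satisfies FOEL.
\end{thm}

In \cite{NNS} the inner sum runs over $0\le k\le\min(n_i,n_{i+1})$. Allowing the other
values of $k$ requires no extra work.

\begin{example}
For $q=1$ and two spins $1$, one has
$K_{2,2}(1)=\frac13(2+\boldsymbol S_1\cdot\boldsymbol S_2)$, while $K_{2,2}(2)$ is the
projection onto spin $2$. Thus each bond may carry any non-negative combination of the
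ferromagnetic Heisenberg interaction and the negative of the AKLT interaction.
\end{example}

\section{Singlets and Jones-Wenzl Projectors}\label{sec:singlets}

\subsection{Inserting a singlet}
In $W_2$, the trivial representation is spanned by the \emph{singlet}
\[
\xi=q^{-1/2}\,\up\dn-q^{1/2}\,\dn\up,\qquad \|\xi\|^2=[2]:=q+q^{-1}.
\]
Its orthogonal complement is $V(2)$, which has the orthogonal basis
\begin{equation}\label{eq:triplet}
\up\up,\qquad \mathsf F(\up\up)=\up\dn+q^{-1}\dn\up,\qquad \dn\dn .
\end{equation}
For $1\le j\le N-1$, let $\delta_j:W_{N-2}\to W_N$ be the map that inserts $\xi$ so
that it occupies the positions $j$ and $j+1$. Since $\R\xi$ is trivial and $\xi^\perp$
is invariant, both $\delta_j$ and $\delta_j^*$ are intertwiners. The operator
\[
\pi_j=\id-[2]^{-1}\delta_j\delta_j^*
\]
is the orthogonal projection $p_2$, acting at the positions $j$ and $j+1$. Its matrix
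in the basis of configurations is non-negative, because the vectors
\eqref{eq:triplet} have non-negative coefficients.

The coefficient matrix
$X=\left(\begin{smallmatrix}0&q^{-1/2}\\-q^{1/2}&0\end{smallmatrix}\right)$ of $\xi$
satisfies $X^2=-\id$, and $\delta_j^*\delta_{j+1}$ acts on the $j$th tensor factor by
the transpose of $X^2$. Hence $\delta_i^*\delta_j=-\id$ whenever $|i-j|=1$. Also
$\delta_j^*\delta_j=[2]\id$, and operations at disjoint positions commute up to
relabelling. Therefore
\begin{equation}\label{eq:rules}
\pi_i\delta_j=
\begin{cases}
0&\text{if } i=j,\\
\delta_j+[2]^{-1}\delta_i&\text{if } |i-j|=1,\\
\delta_j\pi_i&\text{if } i\le j-2,\\
\delta_j\pi_{i-2}&\text{if } i\ge j+2.
\end{cases}
\end{equation}
What matters is that no minus sign appears on the right.

\subsection{The subspace of maximal spin}

\begin{lemma}\label{lem:top}
The following statements hold.
\begin{enumerate}
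\item[(a)] $W_N(N/2)$ contains a vector $\Omega_N$ all of whose coefficients are
strictly positive.
\item[(b)] If $s<N/2$, then $W_N(s)=\sum_j\delta_jW_{N-2}(s)$.
\item[(c)] The projection $p_N$ is orthogonal, and for $N\ge2$,
\[
p_N=\lim_{r\to\infty}\Big(\frac{\pi_1+\dots+\pi_{N-1}}{N-1}\Big)^{r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The cases $N\le1$ are trivial. For $N\ge2$, let $Z=\bigcap_j\ker\delta_j^*$. A vector
$f$ lies in $Z$ if and only if $f(\cdots\up\dn\cdots)=q\,f(\cdots\dn\up\cdots)$ for
every exchange of neighboring spins. Let $\inv(\sigma)$ count the pairs $a<b$ with
$\sigma_a=\up$ and $\sigma_b=\dn$. Then $f\in Z$ if and only if
$q^{-\inv(\sigma)}f(\sigma)$ depends only on the number of down spins in $\sigma$.
Thus $\dim Z=N+1$. We have $W_N(N/2)\subseteq Z$, since spin $N/2$ does not occur in
$W_{N-2}$, and the dimensions agree. So $Z=W_N(N/2)$, and (a) holds with
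$\Omega_N(\sigma)=q^{\inv(\sigma)}$.

Next, $Z^\perp=\sum_j\delta_jW_{N-2}$ is contained in $\bigoplus_{s<N/2}W_N(s)$, and
again the dimensions agree. Hence $p_N$ is the orthogonal projection onto $Z$, and
taking components of spin $s$ gives (b).

Finally, the average of the orthogonal projections $\pi_j$ is symmetric with spectrum
in $[0,1]$. It fixes a vector exactly when every $\pi_j$ does, that is, when the
vector lies in $Z$. Its powers therefore converge to $p_N$.
\end{proof}

\section{The Invariant Cone}\label{sec:cone}

Let $W_N^+$ be the set of vectors in $W_N$ with non-negative coefficients. Define
convex cones $\Cone_N\subseteq W_N$ recursively by
\[
\Cone_N=W_N^++\sum_{j=1}^{N-1}\delta_j\,\Cone_{N-2},
\]
where the sum is absent for $N=0,1$.

\begin{lemma}\label{lem:pointed}
The cone $\Cone_N$ is closed, and $\Cone_N\cap(-\Cone_N)=\{0\}$.
\end{lemma}

\begin{proof}
The cone is finitely generated, hence closed. Order the configurations
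lexicographically, with $\up$ before $\dn$, and consider the non-zero vectors whose
first non-zero coefficient is positive. This class contains $W_N^+\setminus\{0\}$ and
is stable under addition. It is also stable under $\delta_j$: if $\sigma$ is the first
configuration in $f$, then the first one in $\delta_jf$ is $\sigma$ with $\up\dn$
inserted, and its coefficient is $q^{-1/2}f(\sigma)$. By induction the class contains
$\Cone_N\setminus\{0\}$, and it cannot contain both $f$ and $-f$.
\end{proof}

For an interval $I\subseteq\{1,\dots,N\}$, let $P_I$ denote $p_{|I|}$ acting at the
positions in $I$. If $|I|\le 1$, then $P_I=\id$.

\begin{lemma}\label{lem:invariant}
For every interval $I$, we have $P_I\Cone_N\subseteq\Cone_N$.
\end{lemma}

\begin{proof}
Each $\pi_i$ preserves $W_N^+$. By \eqref{eq:rules} and induction on $N$, it also maps
each $\delta_j\Cone_{N-2}$ into $\Cone_N$. So each $\pi_i$ preserves $\Cone_N$. Since
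the cone is convex and closed, Lemma \ref{lem:top}(c) shows that $P_I$ preserves it
too.
\end{proof}

The next lemma provides the link between different values of the total spin.

\begin{lemma}\label{lem:dominate}
Let $s\le s'$ be spins occurring in $W_N$. For every $u\in W_N(s)$ there is a
$v\in W_N(s')$ such that both $v+u$ and $v-u$ belong to $\Cone_N$.
\end{lemma}

\begin{proof}
Fix $s$ and $s'$, and use induction on $N=2s',2s'+2,\dots$. If $N=2s'$, take
$v=c\,\Omega_N$, with $c$ so large that $v\pm u\in W_N^+$. If $N>2s'$, Lemma
\ref{lem:top}(b) gives $u=\sum_j\delta_ju_j$ with $u_j\in W_{N-2}(s)$. Choose
$v_j\in W_{N-2}(s')$ with $v_j\pm u_j\in\Cone_{N-2}$, and put $v=\sum_j\delta_jv_j$.
Then $v\in W_N(s')$ and $v\pm u=\sum_j\delta_j(v_j\pm u_j)\in\Cone_N$.
\end{proof}

\section{Sufficient Conditions for FOEL}\label{sec:sufficient}

\subsection{Comparison of eigenvalues and proof of the theorem}\label{sec:comparing}

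\begin{prop}\label{prop:compare}
Let $A$ be a symmetric, positive semidefinite intertwiner of $W_N$ such that
$A\Cone_N\subseteq\Cone_N$. Then the largest eigenvalue $\lambda(s)$ of $A$ on
$W_N(s)$ is a non-decreasing function of $s$.
\end{prop}

\begin{proof}
Suppose that $s<s'$ and $\lambda:=\lambda(s)>\lambda(s')$. Let $u\in W_N(s)$ be a
non-zero vector with $Au=\lambda u$, and take $v\in W_N(s')$ from Lemma
\ref{lem:dominate}. For every $r\ge1$,
\[
\lambda^{-r}A^rv\pm u=\lambda^{-r}A^r(v\pm u)\in\Cone_N .
\]
The spectrum of $A$ on $W_N(s')$ lies in $[0,\lambda)$, so $\lambda^{-r}A^rv\to0$. By
Lemma \ref{lem:pointed}, $\pm u\in\Cone_N$ and hence $u=0$, a contradiction.
\end{proof}

From now on, let $N=n_1+\dots+n_L$ and $P=p_{n_1}\otimes\dots\otimes p_{n_L}$, so that
$\Hil=PW_N$. By Lemma \ref{lem:invariant}, $P$ preserves $\Cone_N$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The terms with $k=0$ add a constant to $H$, so we discard them. Let $A=-HP$, regarded
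as an operator on $W_N$. By \eqref{eq:cascade}, $A$ is a non-negative combination of
operators $PP_IP_{I'}P$, where $I$ and $I'$ are disjoint intervals. Each of these is an
intertwiner, is symmetric and positive semidefinite because $P_IP_{I'}$ is an
orthogonal projection, and preserves $\Cone_N$ by Lemma \ref{lem:invariant}. So
Proposition \ref{prop:compare} applies. The operator $A$ equals $-H\ge0$ on $\Hil$ and
vanishes on $\ker P$. Hence $\lambda(s)=-E_0(H,s)$ for every spin $s$ occurring in
$\Hil$, and FOEL follows.
\end{proof}

\begin{remark}
The intervals need not lie within two neighboring sites. The same proof gives FOEL for
the restriction to $\Hil$ of any non-positive combination of operators
$PP_{I_1}\cdots P_{I_r}P$, each formed from pairwise disjoint intervals
$I_1,\dots,I_r$.
\end{remark}

\subsection{The criterion in the dual canonical basis}
Let $\Bas_N\subset W_N$ be the set of vectors obtained from the configurations
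$\dn^a\up^b$ by inserting zero or more singlets, one after another. The non-zero
vectors $Pb$ with $b\in\Bas_N$ form a basis of $\Hil$. Up to positive factors, this is
the dual canonical basis \cite{FK}, with singlets oriented as in \cite{NS}.

The cone generated by $\Bas_N$ is $\Cone_N$. Indeed, it is contained in $\Cone_N$, and
by induction on $N$ it contains every $\delta_j\Cone_{N-2}$. It also contains every
configuration $\sigma$, by induction on $\inv(\sigma)$: either $\sigma=\dn^a\up^b$, or
we can apply $\up\dn=q^{1/2}\xi+q\,\dn\up$ to a pair of neighboring spins.

\begin{cor}
If a symmetric intertwiner $H$ of $\Hil$ has non-positive off-diagonal entries in the
dual canonical basis, then it satisfies FOEL.
\end{cor}

\begin{proof}
For large $c$, the operator $c-H$ is positive semidefinite and has non-negative
entries in this basis. Then $A=(c-H)P$ maps $\Bas_N$ into $P\Cone_N\subseteq\Cone_N$.
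Proposition \ref{prop:compare} applies, and $\lambda(s)=c-E_0(H,s)$ for every spin
occurring in $\Hil$.
\end{proof}

\subsection{The interactions that meet the criterion}
We finish with the description, also due to \cite{NNS}, of the two-site interactions
to which the corollary applies. Let $\Hil=V(m)\otimes V(n)$ with $m\ge n$. The case
$m<n$ is obtained by reversing the chain and flipping all spins, an operation that
fixes $\xi$ and turns $K_{n,m}(k)$ into $K_{m,n}(-k)$.

\begin{prop}
The operators $K_{m,n}(k)$, $0\le k\le n$, form a basis for the intertwiners of
$\Hil$. The operator $h=\sum_{k=0}^nJ_kK_{m,n}(k)$ has non-positive off-diagonal
entries in the dual canonical basis if and only if $J_1,\dots,J_n\le0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:invariant}, each $K_{m,n}(k)$ preserves $P\Cone_N$, so its entries
in the dual canonical basis are non-negative. This proves the ``if'' part.

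For $0\le\ell\le n$, let $b_\ell\in\Bas_N$ be obtained from $\dn^\ell\up^{m-n+\ell}$
by inserting $n-\ell$ nested singlets centered between the positions $m$ and $m+1$.
Put $e=\up^m\dn^n\in\Hil$ and
\[
M_{k\ell}=\langle e,K_{m,n}(k)Pb_\ell\rangle=\langle K_{m,n}(k)e,b_\ell\rangle ,
\qquad 0\le k,\ell\le n .
\]
We claim that $M$ is diagonal, with positive diagonal entries. The vector $b_\ell$ has
no component of spin greater than $(m-n)/2+\ell$. By \eqref{eq:CG},
$p_{m+k}\otimes p_{n-k}$ annihilates all spins less than $(m-n)/2+k$. Thus
$M_{k\ell}=0$ for $k>\ell$.

By the proof of Lemma \ref{lem:top}, the entry of a Jones-Wenzl projector between two
configurations is positive if they have equally many down spins, and zero otherwise.
So $K_{m,n}(k)e$ is positive on the configurations with $n$ down spins of which at
most $k$ lie in the first $m$ positions, and zero on all others. Every configuration
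in $b_\ell$ has $n$ down spins, at least $\ell$ of them in the first $m$ positions.
Just one has exactly $\ell$ there, and its coefficient is positive. Hence
$M_{k\ell}=0$ for $k<\ell$ and $M_{\ell\ell}>0$, as claimed.

It follows that the $n+1$ operators $K_{m,n}(k)$ are linearly independent. By
\eqref{eq:CG} and Schur's lemma they form a basis. The vectors $Pb_\ell$ are also
independent, so they are all the dual canonical basis vectors in the
$(n+1)$-dimensional subspace of $\Hil$ with $n$ down spins. Write
$hPb_\ell=\sum_jh_{j\ell}Pb_j$ and take the inner product with $e$. Since
$\langle e,Pb_j\rangle=M_{0j}$, we obtain $J_\ell M_{\ell\ell}=h_{0\ell}M_{00}$. For
$\ell\ge1$, therefore, $J_\ell$ has the sign of the off-diagonal entry $h_{0\ell}$.
\end{proof}

\end{document}
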